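\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\bC{\mathbf C}
\newcommand\bP{\mathbf P}
\newcommand\bQ{\mathbf Q}
\newcommand\bZ{\mathbf Z}
\newcommand\om{\omega}
\newcommand\De{\Delta}
\newcommand\Ga{\Gamma}
\newcommand\Alb{\operatorname{Alb}}
\newcommand\ord{\operatorname{ord}}

\begin{document}
\title{Cyclic multiple planes and curves of torus type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Albanese variety of the cyclic multiple plane branched along a reduced curve with arbitrary singularities. Up to isogeny it consists of the Jacobian of at most one pencil and of explicit factors with complex multiplication. We deduce that for curves with nodes and $(p,q)$-cusps, $p,q\ge3$, the Alexander polynomial detects torus type in every degree, with at most six exceptional pairs $(p,q)$. This fails for every type $(2,q)$ with $q\ge5$ odd. We also compute the Alexander polynomial of every irreducible torus curve with $1/p+1/q\le 1/6$, and we show that in any number of variables the Albanese dimension is at most five.
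\end{abstract}
\maketitle

\section{Introduction and statement of the result}

Zariski \cite{Z1,Z2} found that the six-fold cyclic covering of the plane branched along a sextic with six cusps is irregular exactly when the sextic has an equation $f^3+g^2=0$. The singularities of sextics with such an equation were listed by Oka and Pho \cite{OP} and, in the reducible case, by Oka \cite{O}. Oka conjectured that every irreducible sextic with non-trivial Alexander polynomial is of this form, and Degtyarev \cite{D1,D2} proved it. The lists and the proof are special to degree six. In this paper we study the question for curves of any degree and decompositions of any type.

Let $C:F=0$ be a reduced curve of degree $d\ge2$ in $\bP^2$ with $r$ components, and let $\De_C(t)$ be its Alexander polynomial. We say that $C$ is {\em of torus type $(p,q)$} if $F=f^p+g^q$ for homogeneous polynomials $f,g$. For coprime $p,q\ge 2$, a {\em $(p,q)$-cusp} is a singularity topologically equivalent to $x^p+y^q=0$, and we put
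\[
\De_{p,q}(t)=\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)} .
\]
Let $X$ be a smooth model of the surface $z^d=F$ on which the covering group $G=\mu_d$ acts. Then $\Alb(X)$ is isogenous to a product of factors $A_n$, $1<n\mid d$, where $G$ acts on $H^1(A_n)$ by characters of order $n$. Writing $\dim A_n=k_n\varphi(n)/2$, we have
\begin{equation}\label{alex}
\De_C(t)=(t-1)^{r-1}\prod_{n>1}\Phi_n(t)^{k_n},
\end{equation}
where $\Phi_n$ is the cyclotomic polynomial (\cite{L1,E,LV}). A {\em pencil} is a $G$-equivariant morphism $\pi:X\to B$ with connected fibers onto a smooth curve of positive genus. We say that $A_n$ {\em comes from} $\pi$ if $H^1(A_n)\subset\pi^*H^1(B)$.

\subsection{The Albanese variety}
For $n\ge3$ let $J_n$ be the factor of the Jacobian of $y^2=x^n+1$ on which $\mu_n$ acts by primitive characters. It has complex multiplication by $\bQ(\zeta_n)$, and its CM type is the set of reduced fractions $j/n$ with $0<j/n<1/2$. Let $\gamma_n$ be the largest of these fractions, and put $\gamma_2=1/2$. Let $J_n'$ be an abelian variety whose CM type is obtained from that of $J_n$ on replacing $\gamma_n$ by $1-\gamma_n$.

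\begin{Theorem}\label{Albanese}
Let $C$ be a reduced curve with arbitrary singularities.
\begin{enumerate}
\item If $k_n>0$, at least one of the following holds, the isogenies being $G$-equivariant.
\begin{enumerate}
\item $A_n$ comes from a pencil.
\item $n\ge3$ and $A_n$ is isogenous to $J_n^{k_n}$.
\item $n\ge 3$, $k_n=1$ and $A_n$ is isogenous to $J_n'$.
\end{enumerate}
\item $\Alb(X)$ is isogenous to $A'\times\prod_{n\ge3}J_n^{l_n}$ for some $l_n\ge0$, where $A'$ is zero, or the Jacobian of the base of one pencil, or a single factor $J_n'$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{irreducible}
If $C$ is irreducible, $\Alb(X)$ is isogenous to a product of abelian varieties with complex multiplication. If moreover $k_n>0$ and neither {\rm(b)} nor {\rm(c)} holds, then $k_n=1$ and there is a relation
\begin{equation}\label{quasi}
F^c\,h^{pq}=f^p+g^q
\end{equation}
with $p,q\ge2$ coprime, $f,g$ coprime, $n\mid pq$ and $\gcd(c,pq)=1$.
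\end{Corollary}

The case $n=2$ of Theorem \ref{Albanese} is the theorem of de Franchis \cite{dF}, and $n=3$ goes back to Comessatti \cite{Co}; see also \cite{CC}. Cogolludo-Agust\'in and Libgober \cite{CL} obtained relations like (\ref{quasi}) for the orders $3,4,6$ from Mordell--Weil groups; see also \cite{Kl}. Libgober \cite{L2} proved that $\Alb(X)$ has complex multiplication under a hypothesis on the singularities. For general $n$, Artal Bartolo, Cogolludo-Agust\'in and Libgober \cite{ACL} gave sufficient conditions for the existence of a pencil, and showed by an example of order five that some condition is needed. Kulikov \cite{Ku} described the equations and the Alexander polynomials of the irreducible curves for which the Albanese image is a curve. Tokunaga \cite{T} showed that the image can be a surface.

\subsection{Curves of torus type}
The next theorem extends Zariski's criterion to all degrees.

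\begin{Theorem}\label{criterion}
\begin{enumerate}
\item Let $3\le p<q$ be coprime, and assume that $(p,q)$ is not one of
\[
(3,4),\ (3,5),\ (3,7),\ (3,8),\ (3,10),\ (4,5).
\]
Assume that each singular point of $C$ either is a $(p,q)$-cusp or has no monodromy eigenvalue of order $pq$. Then $\De_C$ has a root of order $pq$ if and only if $C$ is of torus type $(p,q)$. In that case the root is simple, and $F=f^p+g^q$, where $f=g=0$ consists of $d^2/pq$ cusps of $C$.
\item For every odd $q\ge5$ there is an irreducible curve of degree $2q$, whose singular points are $3(q-1)$ cusps of type $(2,q)$, which is not of torus type $(2,q)$ although $\De_C$ has a root of order $2q$. Its factor $A_{2q}$ does not come from a pencil.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{primes}
Let $p<q$ be odd primes with $pq\ne15,21$, and let $C$ be an irreducible curve with nodes and $(p,q)$-cusps. Then $\De_C=\De_{p,q}$ if $C$ is of torus type $(p,q)$, and $\De_C=1$ otherwise.
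\end{Corollary}

A generic torus curve with coprime $p,q$ has Alexander polynomial $\De_{p,q}$ (\cite{O75}). Degenerate torus curves have been studied for particular singularities, for instance in \cite{ANO,KO}. For large types the singularities do not matter.

\begin{Theorem}\label{torus}
Let $F=f^p+g^q$ be reduced, where $p,q\ge2$ and neither $f$ nor $g$ is a proper power. Assume that $f^p+sg^q$ is irreducible for general $s$, as it is when $C$ is irreducible. If $1/p+1/q\le1/6$, then
\[
\De_C(t)=(t-1)^{r-1}\De_{p,q}(t).
\]
For any $p,q$, the quotient of the left side by the right side is a polynomial whose roots have orders $n\ge2$ with $\gamma_n<1/p+1/q$. Thus $n\in\{4,6\}$ if $1/p+1/q\le3/10$, and $n$ is bounded in terms of $p,q$ if $1/p+1/q<1/2$.
\end{Theorem}

For sufficiently deep singularities we can treat all roots at once and allow different types on the same curve. We call a singular point {\em weighted homogeneous} if, in suitable analytic coordinates, it is defined by a polynomial which is homogeneous of degree $N$ for positive weights $w_1,w_2$. Its log canonical threshold is then $(w_1+w_2)/N$.

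\begin{Theorem}\label{deep}
Assume that every singular point of $C$ other than a node is weighted homogeneous with log canonical threshold at most $1/12$. Then all non-zero $A_n$ come from one pencil. If $C$ is irreducible and $\De_C\neq 1$, then $\De_C=\De_{p,q}$ for some $p,q$, and {\rm(\ref{quasi})} holds. If in addition the non-nodal singular points are unibranch and $\De_C\ne\Phi_6$, then $C$ is of torus type $(p,q)$.
\end{Theorem}

\subsection{Hypersurfaces}
The same method gives a bound which does not depend on the number of variables.

\begin{Theorem}\label{five}
Let $F$ be a reduced homogeneous polynomial of degree $d$ in any number of variables. Then the Albanese image of a smooth projective model of $z^d=F$ has dimension at most five.
\end{Theorem}

Some questions remain open. We do not decide the six pairs in Theorem \ref{criterion}. We do not classify the curves which satisfy (b) but not (a) in Theorem \ref{Albanese}, and we do not know whether (c) occurs without (a). Nor do we know whether the value five is attained in Theorem \ref{five}.

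\section{Preliminaries}

\subsection{Eigenforms}
Let $Z\subset\bP^3$ be the normal surface $z^d=F$, with $\zeta\in G$ acting by $z\mapsto\zeta z$. Let $Y\to\bP^2$ be the minimal modification on which the total transform of $C$ has normal crossings. The normalization $\bar X$ of $Y$ in $\bC(Z)$ has cyclic quotient singularities. We take for $X$ its minimal resolution, so that $X\to\bar X$ contracts only rational curves.

For $a\in\frac1d\bZ/\bZ$ let $H_a\subset H^1(X,\bC)$ be the subspace on which $\zeta^*=\zeta^{ad}$, and let $V_a\subset H_a$ be the space of holomorphic forms in it. We call the elements of $V_a$ {\em eigenforms of exponent $a$}. As $H_0=H^1(Y,\bC)=0$, we always take exponents in the interval $(0,1)$. We have
\[
H_a=V_a\oplus\overline{V_{1-a}},\qquad \dim H_a=k_n\quad\text{if $a$ has order $n$}.
\]
The automorphisms of the coefficient field $\bC$ permute transitively the spaces $H_a$ with $a$ of order $n$.

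The number $\gamma_n$ is $\frac12-\frac1{2n}$ for $n$ odd, $\frac12-\frac1n$ for $4\mid n$, and $\frac12-\frac2n$ for $n\equiv2\pmod 4$, $n>2$. Hence
\begin{equation}\label{gamma}
\gamma_n\ge\tfrac16,\qquad \gamma_n\ge\tfrac12-\tfrac2n,\qquad \gamma_n\ge\tfrac3{10}\ \text{ for } n\ne4,6 .
\end{equation}

Let $p,q$ be coprime with $pq\mid d$. We denote by $B_{p,q}$ the smooth model of $\xi^p+\eta^q=1$, with the action $(\xi,\eta)\mapsto(\zeta^{-d/p}\xi,\zeta^{-d/q}\eta)$. It has genus $(p-1)(q-1)/2$, and the characteristic polynomial on its $H^1$ is $\De_{p,q}$. Its holomorphic forms have the basis $\xi^{i-1}\eta^{j-q}d\xi$, with exponents
\begin{equation}\label{exponents}
1-\frac ip-\frac jq>0,\qquad i,j\ge1 .
\end{equation}
If $F=f^p+g^q$, then $(f/z^{d/p},\,g/z^{d/q})$ is an equivariant morphism of $X$ onto $B_{p,q}$.

\subsection{Exceptional curves}\label{exceptional}
The hypersurface $Z$ is simply connected. By the Leray sequence of $X\to Z$, the group $H^1(X,\bC)$ injects into the $H^1$ of the exceptional divisor. Since it is pure of weight one, we get the well-known injection of Hodge structures
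\begin{equation}\label{local}
H^1(X,\bC)\hookrightarrow\bigoplus_\Ga H^1(\Ga,\bC),
\end{equation}
where $\Ga$ runs over the irreducible exceptional curves of $X\to Z$. The curves $\Ga$ of positive genus are cyclic coverings of exceptional curves $E\subset Y$. If a character of order $n$ occurs in the $H^1$ of the curves over a point $P$, then the monodromy of $(C,P)$ has an eigenvalue of order $n$ (\cite{St}). Over a node all $\Ga$ are rational.

Let $P$ be a $(p_1,q_1)$-cusp. The exceptional set over $P$ in $Y$ consists of one curve $E$ of multiplicity $p_1q_1$, which meets the strict transform of $C$, and of two chains attached to $E$. All curves over the chains are rational. The curve $\tilde E$ over $E$ is a connected cyclic covering of degree $\gcd(d,p_1q_1)$. Its intermediate covering of degree $n$ is branched only where $E$ meets the two chains and the strict transform, with indices $\gcd(n,p_1)$, $\gcd(n,q_1)$ and $n$. These data depend only on the topological type. Comparison with $x^{p_1}+y^{q_1}$ shows that $\tilde E\cong B_{p_1,q_1}$ equivariantly when $p_1q_1\mid d$.

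\subsection{Two vanishing lemmas}
We state the first lemma for a reduced hypersurface $C:F=0$ in $\bP^N$. Here $X$ is an equivariant resolution of $z^d=F$, and eigenforms are defined as above. For two forms with $a_1+a_2=1$ the lemma is the classical remark that $\bP^2$ has no holomorphic $2$-form, on which de Franchis' theorem rests.

\begin{Lemma}\label{wedge}
If $\om_i\in V_{a_i}$ and $a_1+\dots+a_s\ge1$, then $\om_1\wedge\dots\wedge\om_s=0$.
\end{Lemma}

{\em Proof.} Choose a hyperplane $x_0=0$ which is not a component of $C$, and put $x_0=1$. An eigenform of exponent $a$ can be written $\om=z^{ad}\alpha$, where $\alpha$ is a rational $1$-form on $\bP^N$ which is regular on $\bC^N-C$.

Near a smooth point of $C$ take coordinates $F,w_2,\dots,w_N$. Then $z,w_2,\dots,w_N$ are coordinates on $X$. The expansion of $\om$ in powers of $z$ involves only $z^{ad+ld-1}dz$ and $z^{ad+ld}dw_i$ with $l\ge0$. So $\alpha$ is a combination of $dF/F$ and the $dw_i$ with holomorphic coefficients. In an exterior product $dF/F$ occurs at most once. Therefore $\Theta=F\,\alpha_1\wedge\dots\wedge\alpha_s$ is regular at the smooth points of $C$.

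At a general point of the hyperplane at infinity the covering is unramified and $z$ has a simple pole. Thus $\alpha_i$ vanishes there to order at least $a_id$, while $F$ has a pole of order $d$. Hence $\Theta$ is regular in codimension one, so it is a holomorphic $s$-form on $\bP^N$. It follows that $\Theta=0$. \qed

\medskip
We return to plane curves.

\begin{Lemma}\label{threshold}
Assume that every singular point of $C$ other than a node is weighted homogeneous with log canonical threshold at most $\lambda$. If $\om\in V_a$, $\om'\in V_b$ and $a,b\ge\lambda$, then $\om\wedge\om'=0$.
\end{Lemma}

{\em Proof.} Assume that $\Omega=\om\wedge\om'\ne0$. For a curve $D\subset X$ put $\theta(D)=\int_D\sqrt{-1}\,\om\wedge\bar\om\ge0$, and extend $\theta$ linearly. It vanishes on principal divisors. It also vanishes on the curve over $C$, because $G$ fixes that curve pointwise. It is positive on the preimage $L$ of a general line.

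Take this line as the line at infinity, and let $\Omega_0$ be the pull-back of $dx_1\wedge dx_2$. The divisor of $\Omega_0$ is $-3L$ plus a multiple of the curve over $C$ plus exceptional curves. Applying $\theta$ to the divisor of the function $\Omega/\Omega_0$, we get
\[
0\ \ge\ 3\,\theta(L)+\sum_\Ga\ord_\Ga(\Omega/\Omega_0)\,\theta(\Ga).
\]
So there is an exceptional curve $\Ga$ with $\theta(\Ga)>0$ and $\ord_\Ga(\Omega/\Omega_0)<0$. It has positive genus, and thus lies over a point $P$ which is not a node.

Let $f(x,y)$ be a weighted homogeneous equation of $C$ at $P$, of degree $N$ for the weights $w_1,w_2$. After multiplying $z$ by a unit, $Z$ is given by $z^d=f$. In a resolution of this singularity only the central curve can have positive genus (\cite{OW}). So $\ord_\Ga$ is a positive multiple of the weighted order, where $z$ has weight $N/d$.

Write $\om=f^a\alpha$, and let $v=w_1x\partial_x+w_2y\partial_y$. As in Lemma \ref{wedge}, $\alpha$ has logarithmic poles at the smooth points of $C$. Since $v$ is tangent to $C$, both $f\alpha$ and $\iota_v\alpha$ are holomorphic off $P$, and hence at $P$. Expand $\alpha=\sum\alpha_m$ into parts of weight $m$. Each $f^a\alpha_m$ is closed, so Cartan's formula gives
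\[
(aN+m)\,f^a\alpha_m=d\bigl(f^a\,\iota_v\alpha_m\bigr).
\]
For $m<0$ we have $\iota_v\alpha_m=0$. Hence the only part of negative weight which can be non-zero is $\alpha_{-aN}$, and it is annihilated by $v$. The same holds for $\om'=f^b\beta$. Two $1$-forms on a surface which are annihilated by $v$ are proportional, so $\alpha_{-aN}\wedge\beta_{-bN}=0$. Thus all terms of $\Omega=f^{a+b}\alpha\wedge\beta$ have weight at least
\[
(a+b)N-\max(a,b)N\ \ge\ \lambda N\ \ge\ w_1+w_2 .
\]
As $\Omega_0$ is a unit times $dx\wedge dy$, we obtain $\ord_\Ga(\Omega/\Omega_0)\ge0$, a contradiction. \qed

\subsection{Pencils}
\begin{Lemma}\label{CdF}
\begin{enumerate}
\item Two linearly independent eigenforms with zero exterior product are pulled back by a pencil.
\item Let $\pi$ be a pencil and $\om\ne0$ a pull-back by $\pi$. Every holomorphic $1$-form $\om'$ with $\om\wedge\om'=0$ is a pull-back by $\pi$.
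\item If $V_a$ and $V_{1-a}$ are pulled back by $\pi$ for one $a$ of order $n$, then $A_n$ comes from $\pi$.
\item If $\dim A_n=1$, then $A_n$ comes from a pencil.
\end{enumerate}
\end{Lemma}

{\em Proof.} The Castelnuovo--de Franchis theorem gives the fibration in (1). It is equivariant because $G$ preserves the kernel of an eigenform. In (2), $\om'$ vanishes on the fibers. For (3), the subspace $\pi^*H^1(B,\bC)$ is defined over $\bQ$ and contains $H_a$, so it contains the conjugates of $H_a$. For (4), take the Stein factorization of $X\to A_n$. \qed

\medskip
Let $\pi:X\to B$ be a pencil. As $H_0=0$, we have $B/G\cong\bP^1$. The map $\pi$ factors through $\bar X$, so it induces a morphism $\psi:Y\to\bP^1$ with connected fibers. This corresponds to a linear pencil of plane curves $M_t$ without fixed components and with irreducible general member. Let $n>1$ be the degree of $B\to\bP^1$, and let $e_t$ be its ramification index over $t$. We use two facts.
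\begin{enumerate}
\item[(i)] Each component of $C$ lies in a member $M_t$ with $e_t=n$. Indeed the curve over it is fixed pointwise by $G$, so it is mapped to a fixed point in $B$.
\item[(ii)] A component of $M_t$ which is not in $C$ has multiplicity divisible by $e_t$. Indeed $X\to\bP^2$ is unramified along it.
\end{enumerate}
For irreducible curves the next proposition is essentially due to Kulikov \cite{Ku}.

\begin{Proposition}\label{onefiber}
Assume that $C$ is contained in one member $M_{t_0}$. Then $B\to\bP^1$ has exactly three branch points $t_0,t_1,t_2$. Their indices are $n=pq$, $p$ and $q$, with $p,q$ coprime, and the characteristic polynomial on $H^1(B)$ is $\De_{p,q}$. If $C$ is irreducible, {\rm(\ref{quasi})} holds.
\end{Proposition}

{\em Proof.} Let $t_1,\dots,t_s$ be the branch points other than $t_0$. We have $s\ge2$, since $B$ is not rational. By (ii), the divisor $M_{t_i}$ is divisible by $e_{t_i}$.

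Assume that $s\ge3$, or that $e_{t_1}$ and $e_{t_2}$ have a common factor. Then the orbifold fundamental group of $\bP^1$ with the indices $e_{t_1},\dots,e_{t_s}$ is a non-trivial finitely generated linear group, so it has a non-trivial finite quotient. Pull the corresponding covering back to the plane. The result is irreducible, because $\psi$ has connected fibers, and it is unramified in codimension one. This is impossible, as $\bP^2$ minus a finite set is simply connected.

So $s=2$, and the indices $p,q$ are coprime. The two inertia groups generate the covering group, so $n=pq$. A character occurs in $H^1(B)$ if and only if it is non-trivial on all three inertia groups, and then it occurs once. This gives $\De_{p,q}$.

If $C$ is irreducible, then by (ii) the three members have equations $F^ch^{pq}$, $f^p$ and $g^q$, and these are linearly dependent. The pull-back of $B\to\bP^1$ to the plane is the intermediate covering of degree $n$ of $X\to\bP^2$, which is totally ramified along $C$. Its index along $C$ is also $n/\gcd(n,c)$. Hence $\gcd(c,pq)=1$. \qed

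\begin{Proposition}\label{cusps}
Assume that $B$ has genus at least two and that every base point of $\{M_t\}$ is a $(p_1,q_1)$-cusp of $C$, where $p_1,q_1$ may depend on the point. Then $B\to\bP^1$ has three branch points, with indices $n=pq$, $p$, $q$, and the corresponding members have equations $F$, $f^p$, $g^q$. In particular $C$ is of torus type $(p,q)$. Over each base point the curve $E$ of \S\ref{exceptional} is mapped isomorphically by $\psi$, and $n\mid p_1q_1$.
\end{Proposition}

{\em Proof.} Let $P$ be a base point. Some exceptional curve over $P$ is not contracted by $\psi$. The curves over the two chains are rational and are contracted by $\pi$, so it is $E$. Thus $\tilde E$ maps onto $B$, and $n\mid p_1q_1$.

The map $\tilde E\to B$ factors through the intermediate covering $E_n\to E$ of degree $n$. Put $p=\gcd(n,p_1)$ and $q=\gcd(n,q_1)$. Then $n=pq$ and $2g(E_n)-2=n-p-q-1$. As $g(E_n)\ge g(B)\ge2$, we have $p,q\ge2$ and $p+q\ge7$. By Wiman's theorem, an automorphism of a curve of genus $g\ge2$ has order at most $4g+2$ (\cite{Ha}). Therefore
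\[
2\,(2g(B)-2)\ \ge\ n-6\ >\ 2g(E_n)-2 .
\]
By the Hurwitz formula $E_n\to B$ is an isomorphism, and hence so is $E\to\bP^1$.

So $B\to\bP^1$ has three branch points $t_0,t_1,t_2$, with indices $pq,p,q$. By (i), $C\subset M_{t_0}$. By (ii), $M_{t_1}$ and $M_{t_2}$ have equations $f^p$ and $g^q$.

The two chains over $P$ are mapped to $t_1$ and $t_2$. The fiber $\psi^{-1}(t_0)$ contains the strict transform of $C$ and has intersection number one with $E$. It follows that $M_{t_0}=C$ as divisors near $P$. Every component of $M_{t_0}$ meets $M_{t_1}$, and so passes through a base point. Hence $M_{t_0}=C$. Thus $F$ is a linear combination of $f^p$ and $g^q$, and we absorb the coefficients in $f$ and $g$. \qed

\section{Proof of Theorem \ref{Albanese}}
We use the following remark. Let $H$ be a rational Hodge structure of weight one with an action of $\bQ(\zeta_n)$, $n\ge 3$, in which every eigenspace has a single Hodge type. Then every $\bQ(\zeta_n)$-line in $H$ is a Hodge substructure, and all these lines have the same CM type. In particular, if no holomorphic form has exponent $>1/2$, the corresponding abelian variety is isogenous to a power of $J_n$.

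\medskip\noindent
1. Assume that $k_n>0$ and that $A_n$ does not come from a pencil. Let $\Sigma$ be the set of $a$ of order $n$ with $V_a\neq0$.

Assume first that $a,1-a\in\Sigma$. By Lemma \ref{wedge} any two forms in $V_a+V_{1-a}$ have zero product. If this space has dimension at least two, Lemma \ref{CdF} (1)--(3) shows that $A_n$ comes from a pencil. Otherwise $n=2$ and $\dim A_n=1$, and Lemma \ref{CdF} (4) applies. Both cases are excluded. Hence $n\ge3$, the set $\Sigma$ contains exactly one element of each pair $\{a,1-a\}$, and $V_a=H_a$ for $a\in\Sigma$.

If all elements of $\Sigma$ are $<1/2$, we have (b). So let $a\in\Sigma$ with $a>1/2$. By Lemma \ref{wedge} the forms in $V_a$ have zero product with each other and with every eigenform of exponent $b\ge1-a$. Lemma \ref{CdF} then shows that $k_n=1$ and that every other $b\in\Sigma$ satisfies $b<1-a$. Suppose that $b$ has order $n$ and $1-a<b<1/2$. Then $b$ and $1-b$ both lie strictly between $1-a$ and $a$, and one of them is in $\Sigma$, which is impossible. Hence $1-a=\gamma_n$, and we have (c).

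\medskip\noindent
2. Put $W=\bigoplus_{a\ge1/2}V_a$. By Lemma \ref{wedge} any two forms in $W$ have zero product. If $W=0$, take $A'=0$. Otherwise choose $a\ge1/2$ with $V_a\ne0$, and let $n$ be its order.

If $A_n$ comes from a pencil $\pi:X\to B$, then $W\subset\pi^*H^1(B)$ by Lemma \ref{CdF} (2), and we take for $A'$ the Jacobian of $B$. If not, we are in case (c). Then $W=V_a$, by Lemma \ref{CdF} (1)--(3), and we take $A'=A_n$. In each case $H^1(X)/H^1(A')$ has no holomorphic form of exponent $\ge1/2$. The remark above completes the proof. \qed

\medskip
{\em Proof of Corollary \ref{irreducible}.} An irreducible curve lies in one member of any pencil $\{M_t\}$, by (i). By Proposition \ref{onefiber}, each character occurs at most once in $H^1(B)$, so the Jacobian of $B$ is isogenous to a product of abelian varieties with complex multiplication. Now apply Theorem \ref{Albanese} and Proposition \ref{onefiber}. \qed

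\section{Proofs of Theorems \ref{criterion}, \ref{torus} and \ref{deep}}

\subsection{Proof of Theorem \ref{criterion} (1)}
If $C$ is of torus type $(p,q)$, then $X$ maps onto $B_{p,q}$, and $\De_{p,q}$ divides $\De_C$ by (\ref{alex}).

Conversely assume that $k_{pq}>0$, so that $pq\mid d$. Let $\Sigma$ be the set of exponents (\ref{exponents}) with $\gcd(i,p)=\gcd(j,q)=1$. It contains exactly one element of each pair $\{a,1-a\}$ of order $pq$. Only the $(p,q)$-cusps contribute characters of order $pq$ to the right side of (\ref{local}). Hence for $a\in\Sigma$ we have $V_{1-a}=0$ and $V_a=H_a\ne0$.

Put $a=1-1/p-1/q$. We look for a second element $b=1-i/p-j/q$ of $\Sigma$ with $a+b\ge1$, that is, with
\[
\frac{1+i}p+\frac{1+j}q\le1 .
\]
\begin{enumerate}
\item If $q$ is odd, $(i,j)=(1,2)$ works unless $(p,q)=(3,5),(3,7),(4,5)$.
\item If $q$ is even and $p\ge5$, then $(i,j)=(2,1)$ works.
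\item If $q$ is even and $p=3$, then $(i,j)=(1,3)$ works unless $q=4,8,10$.
\end{enumerate}
So $b$ exists under our assumption. By Lemmas \ref{wedge} and \ref{CdF}, $A_{pq}$ comes from a pencil $\pi:X\to B$ with $g(B)\ge2$.

Over each base point of $\{M_t\}$ some exceptional curve maps onto $B$. Thus the monodromy of that point has an eigenvalue of order $pq$, and the point is a $(p,q)$-cusp. We apply Proposition \ref{cusps}. The degree $n$ is divisible by $pq$ and divides $pq$. So $C$ is of torus type $(p,q)$ and $B\cong B_{p,q}$, which gives $k_{pq}=1$. Over each base point, two general members meet $E$ transversally at different points. They therefore have intersection number $pq$ at the base point, and there are $d^2/pq$ base points. \qed

\medskip
{\em Proof of Corollary \ref{primes}.} By (\ref{local}), $k_n=0$ for $n\ne pq$. Also $\De_{p,q}=\Phi_{pq}$. The only exceptional pairs of primes in Theorem \ref{criterion} are $(3,5)$ and $(3,7)$. \qed

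\subsection{Proof of Theorem \ref{torus}}
The exponents $p,q$ are coprime, since otherwise every $f^p+sg^q$ would factor. Let $\pi:X\to B$ be the Stein factorization of $X\to B_{p,q}$. As the general member $f^p+sg^q$ is irreducible, $B/G\to B_{p,q}/G$ has degree one. So $\{M_t\}$ is the pencil spanned by $f^p$ and $g^q$, and $C$ is one of its members.

By Proposition \ref{onefiber}, $B\to\bP^1$ has three branch points. They are those of $B_{p,q}\to\bP^1$. The index at the member $f^p$ is a multiple of $p$, and it divides $p$ by (ii), because $f$ is not a proper power. The same holds for $g^q$. Hence $B=B_{p,q}$.

Thus $X$ carries a non-zero form of exponent $1-1/p-1/q$ pulled back from $B$. By Lemmas \ref{wedge} and \ref{CdF} (2), every eigenform of exponent at least $1/p+1/q$ is pulled back from $B$. If $\gamma_n\ge1/p+1/q$, this applies to $V_{\gamma_n}$ and $V_{1-\gamma_n}$, so $A_n$ comes from $\pi$. The assertions follow from (\ref{alex}) and (\ref{gamma}). \qed

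\subsection{Proof of Theorem \ref{deep}}
Put $W=\bigoplus_{a\ge1/12}V_a$. By Lemma \ref{threshold} any two forms in $W$ have zero product. By (\ref{gamma}), $W$ contains $V_{\gamma_n}$ and $V_{1-\gamma_n}$ for every $n$. So if $W=0$, all $A_n$ vanish. If $\dim W\ge2$, all $A_n$ come from one pencil by Lemma \ref{CdF}.

Assume that $\dim W=1$. Then exactly one $A_n$ is non-zero. If $\varphi(n)\ge4$, the interval $[1/12,1/2)$ contains at least two fractions of order $n$:
\begin{enumerate}
\item for $n\le12$, take $1/n$ and $\gamma_n$;
\item for odd $n>12$, take $\gamma_n$ and $j/n$, where $4j=n\pm1$;
\item for $n\equiv2\pmod4$, $n>12$, take $\frac12-\frac2n$ and $\frac12-\frac4n$;
\item for $4\mid n$, $n>12$, the map $a\mapsto\frac12-a$ permutes the $\varphi(n)/2\ge4$ fractions of order $n$ below $1/2$, so at least two of them are $\ge1/4$.
\end{enumerate}
Each such fraction $a$ contributes $\dim V_a+\dim V_{1-a}=k_n$ to $\dim W$. Hence $\varphi(n)\le2$ and $\dim A_n=1$, and Lemma \ref{CdF} (4) applies.

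If $C$ is irreducible, Proposition \ref{onefiber} gives $\De_C=\De_{p,q}$ and (\ref{quasi}). For the last assertion, $\De_C\ne\Phi_6$ means that $g(B)\ge2$. A base point is not a node, since a curve over it maps onto $B$. A unibranch weighted homogeneous singularity is a $(p_1,q_1)$-cusp. So Proposition \ref{cusps} applies. \qed

\section{Examples of type $(2,q)$}
We prove Theorem \ref{criterion} (2). Let $q\ge5$ be odd. We start from the curve
\[
F_0=u_1^{2q}+u_2^{2q}+u_3^{2q}-2(u_1^qu_2^q+u_2^qu_3^q+u_3^qu_1^q),
\]
which was studied by Hirano \cite{Hi} and Cogolludo \cite{Cog}. Write $F_0=\mathcal F(s_1,s_2,s_3)$ in terms of the elementary symmetric polynomials. We define $C$ by
\[
F=\mathcal F(\ell_1,\ell_2,\ell_3),
\]
where $\ell_i$ is a general ternary form of degree $i$.

\medskip\noindent
1. {\em The singular points.} The curve $F_0=0$ is the preimage of a smooth conic under $u_i\mapsto u_i^q$. From
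\[
F_0=(u_1^q-u_2^q)^2-2u_3^q(u_1^q+u_2^q)+u_3^{2q}
\]
we see that its singular points are the $(2,q)$-cusps $(1:\epsilon:0)$, $\epsilon^q=1$, and their permutations.

By the chain rule, every singular point of the surface $\mathcal F=0$ in $\bC^3-\{0\}$ is the image of a point $(t,\epsilon t,0)$. If $\epsilon=1$, then $(u_1-u_2)^2$, $u_1+u_2$, $u_3$ are local coordinates on the quotient, and the surface is smooth. If $\epsilon\ne1$, the quotient map is a local isomorphism. So the singular locus consists of the $(q-1)/2$ curves
\[
s_3=0,\qquad s_1^2=(2+\epsilon+\epsilon^{-1})\,s_2\qquad(\epsilon\ne1),
\]
along which the transversal type is a $(2,q)$-cusp. A general map $(\ell_1,\ell_2,\ell_3)$ from $\bC^3-\{0\}$ avoids the origin and is transverse to these curves and to the smooth locus. Hence $C$ has exactly $3(q-1)$ singular points. They are $(2,q)$-cusps, and they lie on the smooth cubic $\ell_3=0$. As they are unibranch, $C$ is irreducible.

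\medskip\noindent
2. {\em The Alexander polynomial.} For $\{i,j,k\}=\{1,2,3\}$ put $f_k=u_iu_j$ and $g_k=u_i^q+u_j^q-u_k^q$. Then $F_0=g_k^2-4f_k^q$. This gives three maps from $z^{2q}=F_0$ to $B_{2,q}$. Pulling back the form of exponent $1/2-1/q$, we get the holomorphic forms
\[
\om_k=\frac{z^{q-2}}{F_0}\,(q\,g_k\,df_k-2f_k\,dg_k).
\]
On $u_3=0$ the polynomial form in parentheses restricts to zero for $k=1,2$, but not for $k=3$. By symmetry $\om_1,\om_2,\om_3$ are linearly independent.

Their sum is invariant under the permutations of the $u_i$. So it descends to a non-zero holomorphic form on a smooth model of $z^{2q}=\mathcal F(s_1,s_2,s_3)$. The surface $X$ dominates this surface equivariantly. Thus $V_{1/2-1/q}\ne0$, and this exponent has order $2q$.

\medskip\noindent
3. {\em The curve is not of torus type.} Assume that $F=f^q+g^2$, with $\deg f=2$ and $\deg g=q$. A common zero of $f$ and $g$ is a singular point of $C$. It is a double point, so $g=0$ is smooth there. If $f$ and $g$ have intersection number $\iota$ at the point, it is of type $A_{q\iota-1}$. Hence $\iota=1$, and the conic $f=0$ contains $2q\ge10$ points of the smooth cubic $\ell_3=0$. This contradicts B\'ezout's theorem.

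Finally, if $A_{2q}$ came from a pencil, then $C$ would be of torus type $(2,q)$ by Proposition \ref{cusps}. \qed

\begin{Remark}
The curve $F_0=0$ is irreducible and of torus type $(2,q)$, and it has $k_{2q}\ge3$. So for the types $(2,q)$ the quotient in Theorem \ref{torus} can have roots of order $2q$.
\end{Remark}

\section{Appendix}
{\bf Proof of Theorem \ref{five}.} Let $\delta$ be the dimension of the Albanese image. There are eigenforms $\om_i\in V_{a_i}$ with $\om_1\wedge\dots\wedge\om_\delta\ne0$. The cup product $\prod[\om_i][\bar\om_i]$ is then non-zero, as one sees by integrating it against a power of a K\"ahler form.

Let $u$ be a unit modulo $d$, and apply to the coefficients an automorphism of $\bC$ which raises the $d$-th roots of unity to the power $u$. We obtain $2\delta$ classes with non-zero product, one in $H_{ua_i}$ and one in $H_{-ua_i}$ for each $i$. Splitting them into Hodge types, we may assume that each of them is an eigenform or the conjugate of an eigenform. The exponent of that eigenform is $\pm ua_i$ modulo $1$. So it is at least $\|ua_i\|$, the distance from $ua_i$ to the nearest integer.

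The product of the holomorphic factors is a non-zero form, and so is the product of the conjugates of the other factors. By Lemma \ref{wedge}, the exponents in each of the two groups have sum less than $1$. Therefore
\begin{equation}\label{age}
\|ua_1\|+\dots+\|ua_\delta\|<1\qquad\text{for every unit } u .
\end{equation}
This is a condition of Reid--Tai type; compare \cite{KL}.

We claim that the mean of $\|a\|$ over the fractions of a given order $n\ge2$ is at least $1/6$. For $n=6$ and $n=10$ it is $1/6$ and $1/5$. For the other $n$, the mean of $\cos2\pi a$ is $\mu(n)/\varphi(n)\le1/6$, where $\mu$ is the M\"obius function. Since $\sin^2t\le\frac34t$ for $t\ge0$, we have
\[
\|a\|\ \ge\ \tfrac25\sin^2\pi a\ =\ \tfrac15(1-\cos2\pi a),
\]
and the claim follows. Averaging (\ref{age}) over $u$ gives $\delta/6<1$. \qed

\end{document}
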